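\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\z{\mathbb{Z}}
\newcommand\q{\mathbb{Q}}
\newcommand\af{\mathbb{A}}
\newcommand\p{\mathbb{P}}
\newcommand\lef{\mathbb{L}}
\newcommand\hk{\mathfrak{H}}
\newcommand\ca{\mathcal{A}}
\newcommand\cb{\mathcal{B}}
\newcommand\cc{\mathcal{C}}
\newcommand\ce{\mathcal{E}}
\newcommand\ck{\mathcal{K}}
\newcommand\cm{\mathcal{M}}
\newcommand\cp{\mathcal{P}}
\newcommand\cq{\mathcal{Q}}
\newcommand\dme{DM^{eff}}
\newcommand\dms{DM^{s}}
\newcommand\dmp{DM_{pr}}
\newcommand\dmge{DM^{eff}_{gm}}
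\newcommand\dmgm{DM_{gm}}
\newcommand\pt{pt}
\newcommand\id{\mathrm{id}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\co{Cone}
\DeclareMathOperator\cok{Coker}
\DeclareMathOperator\dv{div}
\DeclareMathOperator\bad{Bad}
\DeclareMathOperator\spe{Spec}

\begin{document}

\title{Untwisting Voevodsky's motives: complexes of smooth projective
varieties, a single relation, and inversion of the Lefschetz motive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a field of characteristic $0$, Bondarko described the triangulated
category $\dms$ generated by the motives of smooth varieties in terms of
twisted complexes of smooth projective varieties. We prove that the twisting
is unnecessary. The category $\dms$ is obtained from the ordinary homotopy
category $K^b(SmCor_{pr})$ of smooth projective varieties and finite
correspondences by inverting one correspondence $\p^1\to\p^1$, compatibly
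with products. Morphisms are given by an explicit sequential colimit, and
every twisted complex is isomorphic to an ordinary one in the same range of
degrees.

For non-effective motives no relation is needed: $\dmgm$ is obtained from
$K^b(SmCor_{pr})$ just by tensor-inverting the Lefschetz object and adding
direct summands. For the motives generated by smooth projective schemes these
results hold integrally over any field, and over any smooth quasi-projective
base. With rational coefficients we also give a presentation that uses
morphisms of varieties instead of correspondences.
\end{abstract}

\tableofcontents

\section*{Introduction}

We show that Voevodsky's geometric motives can be defined using only bounded
complexes of smooth projective varieties. The definition involves no open
varieties, no affine line, and no Grothendieck topology.

Suppose first that $k$ has characteristic $0$. The main theorem of Bondarko's
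paper \cite{bon} (Theorem 3.1.1) is an equivalence $m:\hk\to\dms$, where
$\dms$ is the triangulated category generated by the motives of smooth
varieties. An object of $\hk$ is a {\it twisted complex}. It consists of
smooth projective varieties $P^i$ and finite correspondences
$P^i\times\af^{j-i-1}\to P^j$ for $i<j$, which say that $d^2=0$ up to coherent
$\af^1$-homotopies. Let $\ca=SmCor_{pr}$ be the additive category of smooth
projective varieties and finite correspondences. Ordinary complexes are
special twisted ones, so there is a functor $K^b(\ca)\to\hk$
(\cite[Remark 3.1.2]{bon}). It is neither full nor faithful.

Our main result (Theorem \ref{main}) is that this functor is the localization
by a single relation. Let $\psi_j:\p^1\to\p^1$ be the map $x\mapsto x^j$, and
put
$$\gamma=\psi_2-\psi_1+\psi_0,\qquad
\kappa=\bigl(\pt\xrightarrow{[0]-[\infty]}\p^1\xrightarrow{\ \gamma\ }\p^1\bigr),$$
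where the complex $\kappa$ lies in degrees $0,1,2$. Then
\begin{equation}\label{ipres}
K^b(\ca)\big/\langle \co(\id_X\otimes\gamma):\ X\in\ca\rangle\ \cong\ \hk\ \cong\ \dms,
\end{equation}
and for bounded complexes $A,B$ over $\ca$ we have
\begin{equation}\label{ihom}
\dme(M(A),M(B))=\varinjlim_n K^b(\ca)(A\otimes\kappa^{\otimes n},B).
\end{equation}

We deduce three further statements. First, a twisted complex in degrees
$[a,b]$ is isomorphic to an ordinary complex in degrees $[a,b]$. In
particular, the motive of a smooth variety of dimension $N$ is given by a
complex $P^0\to\dots\to P^N$ over $\ca$ (Corollary \ref{untw}). Second, the
relation in (\ref{ipres}) holds automatically as soon as the Lefschetz object
$\lef$ is tensor-invertible. Hence
$$\dmgm\cong K^b(\ca)[\lef^{-1}],$$
the inversion being taken among idempotent complete stable symmetric monoidal
$\infty$-categories (Theorem \ref{univ}). Thus homotopy invariance and descent
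are forced by the K\"unneth formula, transfers, and the invertibility of
$\lef$. Third, with rational coefficients one can replace finite
correspondences by morphisms, provided that one also kills the complexes that
are exact on geometric points (Theorem \ref{rat}).

The first equivalence in (\ref{ipres}) and the formula (\ref{ihom}) are proved
with integral coefficients over an arbitrary field, and over any smooth
quasi-projective base. Resolution of singularities is needed only to know that
smooth projective varieties generate $\dms$. We prove nothing new about that
question in characteristic $p$; see \S\ref{limits}.

Bondarko's theorem has been extended in several ways. Levine \cite{lesm}
treated smooth projective schemes over a base, using twisted complexes over a
Zariski sheafification of Bondarko's differential graded category. Over a
perfect field of characteristic $p$, Bondarko \cite{bonp} proved that Chow
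motives generate $\dmge[1/p]$, and Kelly \cite{kel} established the
Friedlander--Voevodsky theory with $p$ inverted. Another differential graded
treatment is \cite{bev}. These descriptions use either affine homotopies or
all smooth varieties. Ordinary complexes of smooth projective varieties were
known to represent motives with compact support, by the hyperenvelope method
of \cite{gs}; see \cite[\S\S6.5--6.6]{bon}. We know of no earlier result
saying that $K^b(\ca)\to\dms$ is essentially surjective or a localization,
even rationally over $\mathbb C$. Our proof also gives the full faithfulness
of $m$, but this is only a by-product.

Several ingredients have a history. The moving lemma of \S\ref{smov} is a
variant of that of Friedlander and Lawson \cite{fl}, and we use it as
Friedlander and Voevodsky do in \cite{fv}. We need homotopies that are defined
over the whole of $\p^1$, so we give a proof. Improving the closure of a cycle
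by blowing up faces and translating by a torus is the idea of the localization
theorems of Bloch \cite{blo} and Levine \cite{leloc}. Our use of the Hilbert
scheme for this purpose follows \cite{tev}. The notion of a $\p^1$-rigid
presheaf is from \cite{ksy}. Annala, Hoyois, and Iwasa
\cite[Theorem 4.1]{ahi} showed that $\p^1$-homotopy invariance becomes
automatic after $\p^1$-stabilization, for sheaves satisfying blow-up excision.
Lemma \ref{comm} is an elementary relative of their result.

The paper is organized as follows. In \S1 we fix conventions and construct an
explicit $\p^1$-homotopy between divisors. In \S2 we compute morphisms in the
localization (\ref{ipres}) by means of a functor $E$, and state the main
geometric property of $E$. In \S3 we deduce the main theorem and untwist
twisted complexes. In \S4 we invert the Lefschetz object and treat rational
coefficients. The geometric property of $E$ is proved in \S5, which does not
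depend on \S\S3--4. In \S6 we discuss the limits of the results.

\begin{notat}
From now on $k$ is an arbitrary field and $S$ is a smooth quasi-projective
$k$-scheme. The reader may take $S=\spe k$. Schemes are separated and of finite
type over $k$. Products without a subscript are taken over $k$. We keep the
notation $\pt$, $\p^1$, $\gamma$, etc.\ after base change to $S$.

Complexes are cohomological. Presheaves on additive categories are additive.
We identify a bounded complex over an additive category with the corresponding
complex of representable presheaves. Since these presheaves are projective,
this embeds $K^b$ fully into the derived category of presheaves. The support
of a cycle $Z$ is denoted by $|Z|$.
\end{notat}

\section{Correspondences and $\p^1$-homotopies}

We first list the standard facts that will be used. None of them requires
$k$ to be perfect. Then we introduce $\gamma$.

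\subsection{Motives and twisted complexes: conventions}\label{conv}

Let $SmCor(S)$ be the tensor category of smooth $S$-schemes and finite
correspondences over $S$. Let $\ca=\ca(S)$ be its full subcategory of smooth
projective $S$-schemes, and let $L(Y)$ be the sheaf represented by $Y$. The
category $\dme=\dme(S)$ is the $\af^1$-localization of the derived category of
Nisnevich sheaves with transfers (\cite{voe}, \cite[\S11.1]{cd}). We have an
exact tensor functor $M:K^b(SmCor(S))\to\dme$. We write $\dms$, resp.\ $\dmp$,
for the strictly full triangulated subcategory generated by the motives of
smooth, resp.\ smooth projective, $S$-schemes. Direct summands are not added.

For a complex of sheaves with transfers $F$ put $F^X=F(-\times X)$. We use the
following facts; see \cite[Lectures 12--14]{mvw} and
\cite[\S\S3.3, 10.3, 11.1]{cd}.

\begin{enumerate}
\item[(M1)] The map $F\to F^{\af^1}$ is invertible in $\dme$.
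\item[(M2)] If $F$ takes elementary Nisnevich squares of \'etale $U$-schemes
to homotopy cartesian squares, then $H^i(F(U))=H^i_{Nis}(U,F)$.
\item[(M3)] If the Nisnevich hypercohomology of $F$ is homotopy invariant,
then $\dme(M(U),F[i])=H^i_{Nis}(U,F)$.
\end{enumerate}

Let $C(F)$ be the cubical Suslin complex. Its term $C^{-j}(F)$ is the direct
summand of $F^{\af^j}$ of sections vanishing on all coordinate hyperplanes.
Its cohomology presheaves are homotopy invariant. As in \cite[\S2.4]{bon}, let
$J$ be the differential graded category with the objects of $\ca$ and with
$J(X,Y)=C(L(Y))(X)$. Let $\hk$ be the homotopy category of twisted complexes
over $J$. It is generated by the objects of $\ca$ as a triangulated category,
and $\hk(X,Y[i])=H^iJ(X,Y)$. There are exact functors
$$K^b(\ca)\xrightarrow{\ \iota\ }\hk\xrightarrow{\ m\ }\dme,
\qquad t_0:\hk\to K^b(H^0J).$$
Here $m(Y)=C(L(Y))$, the maps $L(Y)\to C(L(Y))$ give $M\cong m\circ\iota$, and
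the weight complex functor $t_0$ forgets the higher homotopies.

\subsection{Equidimensional cycles}\label{cyc}

Let $V$ be quasi-projective and $T$ smooth and connected over $k$. We denote
by $z_r(V)(T)$ the free abelian group on the integral closed subschemes of
$T\times V$ of dimension $\dim T+r$ whose fibres over $T$ have dimension at
most $r$. This defines a presheaf with transfers $z_r(V)$. It is covariant for
proper maps of $V$, and contravariant (with a shift of $r$) for flat
equidimensional ones; see \cite{sv} and \cite[Lecture 16]{mvw}. If $V$ is
smooth and projective, then $z_0(V)=L(V)$.

After embedding $V$ in a smooth scheme, the pull-back along a finite
correspondence $\theta:T'\to T$ is a proper intersection followed by a finite
push-forward. In particular,
\begin{equation}\label{supp}
|\theta^*Z|\ \subset\ \text{the image of }|\theta|\times_T|Z|\text{ in }T'\times V.
\end{equation}

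\subsection{The correspondence $\gamma$}

Put $e=[0]-[\infty]:\pt\to\p^1$. Two finite correspondences $X\to Y$ are {\it
$\p^1$-homotopic} if they are the restrictions to $0$ and $\infty$ of a finite
correspondence $X\times\p^1\to Y$. Equivalently, their difference factors
through $\id_X\otimes e$. This relation $\sim$ is compatible with sums,
composition, and products. A presheaf $F$ is {\it rigid} if
$e^*:F^{\p^1}\to F$ is zero, that is, if it factors through $\sim$. Homotopy
invariant presheaves are rigid, because $0,\infty\in\p^1\setminus\{1\}\cong\af^1$.

We write $t=t_1/t_0$, $y=y_1/y_0$, etc.\ for coordinates on projective lines.

\begin{lem}\label{pencil}
Let $W$ be smooth over $k$. Let $a,b$ be forms of degree $c$ in $y_0,y_1$ whose
coefficients are sections of the same line bundle on $W$. Suppose that neither
form vanishes identically at any point of $W$. Then
$$h(a,b)=\dv(t_0y_0^{c+1}a+t_1y_1^{c+1}b)-\dv(t_0y_0^{c+1}+t_1y_1^{c+1})$$
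is a finite correspondence $W\times\p^1_t\to\p^1_y$. It equals $\dv a$ at $t=0$
and $\dv b$ at $t=\infty$. Over a smooth subscheme of $W$ on which $a=b$, it is
the constant homotopy $\dv a$.
\end{lem}
\begin{proof}
The forms $y_0^{c+1}a$ and $y_1^{c+1}b$ involve disjoint sets of monomials. So
neither of the two divisors contains a fibre $\p^1_y$. Their components are
therefore finite and surjective over components of $W\times\p^1_t$. The other
assertions follow by factoring the first equation.
\end{proof}

\begin{coro}\label{gam}
The correspondence $\gamma=\psi_2-\psi_1+\psi_0$, where $\psi_0$ is the constant
map $1$, satisfies $\gamma\circ e=0$ and $\gamma\sim\id_{\p^1}$.
\end{coro}
\begin{proof}
We have $\psi_2e=\psi_1e=e$ and $\psi_0e=0$. Apply the lemma to $W=\p^1_x$,
$a=(x_0^2y_1-x_1^2y_0)(y_1-y_0)$, and $b=(x_0y_1-x_1y_0)^2$. It gives
$\psi_2+\psi_0\sim2\psi_1$.
\end{proof}

\section{The localization $\cq$ and the functor $E$}

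In \S\ref{sloc} we compute the morphisms of the localization. In
\S\ref{scub} we represent them by sections over powers of $\p^1$. Both steps
are formal. The geometric input is stated in \S\ref{skey}.

\subsection{Morphisms in $\cq$}\label{sloc}

By Corollary \ref{gam},
$\kappa=(\pt\xrightarrow{e}\p^1\xrightarrow{\gamma}\p^1)$ is a complex. Let
$\eps:\kappa\to\pt$ be the projection onto its term of degree $0$. The cone of
$\eps$ is isomorphic to a shift of $\co(\gamma)$. We write $\eps^n$ for the
induced natural map $A\otimes\kappa^{\otimes n}\to A$.

\begin{defi}
1. $\ck\subset K^b(\ca)$ is the thick subcategory generated by all
$X\otimes\co(\gamma)$, $X\in\ca$. It is a tensor ideal. We put
$\cq=K^b(\ca)/\ck$.

2. For a complex of presheaves $F$ on $\ca$ and a bounded complex $A$ over
$\ca$, let $F(A)$ be the total complex of morphisms from $A$ to $F$. We put
$$EF(A)=\varinjlim_n F(A\otimes\kappa^{\otimes n}),$$
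where the transition maps are given by $\eps$ on the last factor.
\end{defi}

Thus $E$ is an exact endofunctor of complexes of presheaves, with a natural
map $F\to EF$. The definition of $E$ and the next lemma apply equally to
presheaves on $SmCor(S)$.

\begin{lem}\label{lE}
1. The map $e^*:H^iEF(A\otimes\p^1)\to H^iEF(A)$ is zero. In particular, the
cohomology presheaves of $EF$ are rigid.

2. If the cohomology presheaves of $F$ are rigid, then $F\to EF$ is a
quasi-isomorphism.

3. If $F$ is a presheaf, then $EF$ lies in degrees $\le0$, and $H^0EF$ equals
$h_0F=\cok(e^*:F^{\p^1}\to F)$.
\end{lem}
\begin{proof}
1. The map $e\circ\eps:\kappa\to\p^1$ is null-homotopic, the homotopy being the
identity of $\kappa^1=\p^1$. So $e^*$ of a class defined at the $n$-th stage of
the colimit vanishes at the next stage.

2. Since $\gamma\sim\id$, the complexes $F(X\otimes\co(\gamma))$ are acyclic.
Hence all transition maps are quasi-isomorphisms.

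3. The complex $\kappa^{\otimes n}$ begins with $\pt\to(\p^1)^{\oplus n}$ in
degrees $0,1$, and each component of this map is $e$.
\end{proof}

\begin{pr}\label{pQ}
1. The following conditions on $A\in K^b(\ca)$ are equivalent.

(a) $A\in\ck$.

(b) $A$ is contractible as a complex over $\ca/\!\sim$.

(c) $EF(A)$ is acyclic for every $F$.

(d) $\eps^n:A\otimes\kappa^{\otimes n}\to A$ is null-homotopic for some $n$.

2. We have
$\cq(A,B)=\varinjlim_nK^b(\ca)(A\otimes\kappa^{\otimes n},B)=H^0EB(A)$.
\end{pr}
\begin{proof}
1. Corollary \ref{gam} gives (a)$\Rightarrow$(b). The stupid filtration of $A$
gives a spectral sequence with finitely many columns $H^*EF(A^i)$, converging
to $H^*EF(A)$. If (b) holds, its second page is zero by Lemma \ref{lE}(1);
this gives (c). Applying (c) to $F=A$ and the class of $\id_A$ gives (d).
Finally, if (d) holds, then $A$ is a direct summand of the cone of $\eps^n$,
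which belongs to $\ck$.

2. The maps $\eps^n$ are invertible in $\cq$, so the colimit maps to
$\cq(A,B)$. By (d) and naturality, any morphism from a complex to an object of
$\ck$ is killed by precomposition with some $\eps^n$. So if $A'\to A$ has its
cone in $\ck$, then some $\eps^n$ lifts to $A'$. This proves surjectivity. A
morphism $A\otimes\kappa^{\otimes n}\to B$ that vanishes in $\cq$ factors
through an object of $\ck$, and so vanishes at a later stage. This proves
injectivity.
\end{proof}

By (c), the functors $A\mapsto H^iEF(A)$ factor through $\cq$.

\subsection{Projective cubes}\label{scub}

Let $T_n=(\p^1)^n$. Its {\it facets} are the $2n$ divisors $s_i=0$ and
$s_i=\infty$. For a presheaf $F$, let $\Omega^nF(X)\subset F(X\times T_n)$
consist of the sections vanishing on all facets. Let
$\Lambda=(\{0\}\sqcup\{\infty\}\to\p^1)$, in degrees $-1,0$. Then
$\Omega^nF(X)=H^0F(X\otimes\Lambda^{\otimes n})$. So each $g\in\Omega^nF(\pt)$
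has a class
$$[g]\in H^0EF(\Lambda^{\otimes n}).$$

\begin{lem}\label{cubes}
1. $H^{-n}EF(\pt)$ is a direct summand of $H^0EF(\Lambda^{\otimes n})$,
functorially in $F$.

2. Every element of $H^0EF(\Lambda^{\otimes n})$ is of the form $[g]$.

3. For $h\in\Omega^nF(\p^1)$ we have $[h|_0]=[h|_\infty]$.
\end{lem}
\begin{proof}
1. In $\cq$ we have $e=0$, since $\gamma e=0$ and $\gamma$ is invertible. So
$\pt[1]$ is a direct summand of $\Lambda$ in $\cq$, and $\pt[n]$ is a direct
summand of $\Lambda^{\otimes n}$.

2. For $n=0$ this is Lemma \ref{lE}(3). The complex
$F(-\otimes\Lambda)=(F^{\p^1}\to F\oplus F)$ has cohomology $\Omega F$ in degree
$0$ and $h_0F$ in degree $1$. Thus for $n>0$ we have an exact sequence
$$H^0E(\Omega F)(\Lambda^{\otimes n-1})\to H^0EF(\Lambda^{\otimes n})
\to H^{-1}E(h_0F)(\Lambda^{\otimes n-1}).$$
As $h_0F$ is rigid, the last group is $H^{-1}$ of the complex
$(h_0F)(\Lambda^{\otimes n-1})$. This complex lies in degrees $\ge0$, so the
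group is zero. Now apply the inductive assumption to $\Omega F$.

3. This is Lemma \ref{lE}(1).
\end{proof}

\subsection{The main property of $E$}\label{skey}

For $Y\in\ca$ put $K_Y=EL(Y)$. This is a complex of Nisnevich sheaves with
transfers on all smooth $S$-schemes, lying in degrees $\le0$.

\begin{pr}\label{key}
1. If $S=\spe k$ and $X,Y\in\ca$, with $X$ connected, then
$\ca(X,Y)/\!\sim$ is the Chow group $CH_{\dim X}(X\times Y)$. Thus
$\ca/\!\sim$ is the category of Chow correspondences.

2. On smooth quasi-projective $S$-schemes, $K_Y$ takes elementary Nisnevich
squares to homotopy cartesian squares, and its cohomology presheaves are
homotopy invariant.
\end{pr}

The proof occupies \S\ref{sproof}.

\section{The main result}

In this section we compare $\cq$ with Voevodsky's category and with $\hk$.
Then we determine the degrees in which a twisted complex can be untwisted.

\subsection{The equivalences $\cq\cong\hk\cong\dmp$}

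\begin{theo}\label{main}
Let $k$ be any field and $S$ a smooth quasi-projective $k$-scheme.

1. The functor $M$ induces an equivalence of tensor triangulated categories
$\cq\to\dmp$. Formula (\ref{ihom}) holds for all $A,B\in K^b(\ca)$.

2. The functor $\iota$ induces an equivalence $\cq\to\hk$, and
$m:\hk\to\dmp$ is an equivalence.

3. Let $S=\spe k$. If $k$ has characteristic $0$, then $\cq\cong\dms$, and the
idempotent completion of $\cq$ is $\dmge$. If $k$ is perfect of characteristic
$p$, then the idempotent completion of $\cq\otimes\z[1/p]$ is $\dmge[1/p]$.
\end{theo}
\begin{proof}
1. Restricting the homotopy $\gamma\sim\id$ to $\p^1\setminus\{1\}$, we see
that $\gamma$ is $\af^1$-homotopic to the identity. So $M$ factors through
$\cq$.

For any complex of sheaves with transfers $F$, the same homotopy gives a map
$F^{\p^1}\to(F^{\p^1})^{\af^1}$. By (M1), the endomorphism $\gamma^*$ of
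$F^{\p^1}$ is the identity in $\dme$. Hence $F\to F(-\otimes\kappa)$ is
invertible in $\dme$. Passing to the sequential colimit, we find that
$L(Y)\to K_Y$ is invertible in $\dme$.

By Proposition \ref{key}(2) and (M2), we have $H^iK_Y(U)=H^i_{Nis}(U,K_Y)$ for
quasi-projective $U$. So the hypercohomology of $K_Y$ is homotopy invariant on
such $U$, and then on all smooth $U$ by Zariski descent. By (M3) and induction
on the length of $A\in K^b(\ca)$, the natural map
$$H^0K_Y(A)\to\dme(M(A),K_Y)\cong\dme(M(A),M(Y))$$
is bijective. Its source is $\cq(A,Y)$ by Proposition \ref{pQ}(2). This
bijection is natural in $A$ and sends $\id_Y$ to $\id_{M(Y)}$. By Yoneda's
lemma it is the map induced by $M$.

The objects $Y\in\ca$ generate $\cq$, so $M$ is fully faithful on $\cq$. Its
essential image is therefore triangulated, and equals $\dmp$. Formula
(\ref{ihom}) now follows from Proposition \ref{pQ}(2).

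2. Consider the maps
$$C(L(Y))\to EC(L(Y))\cong C(K_Y)\leftarrow K_Y,$$
which are compatible with the maps from $L(Y)$. The left one is a
quasi-isomorphism of complexes of presheaves by Lemma \ref{lE}(2). For
quasi-projective $U$ and $j>0$, the complex $C^{-j}(K_Y)(U)$ is acyclic by
Proposition \ref{key}(2). So the right map is a quasi-isomorphism over $U$.
Together with the proof of part 1, this shows that
$H^iC(L(Y))(X)\to\dme(M(X),M(Y)[i])$ is bijective for $X\in\ca$. Thus $m$ is
fully faithful on the generators and their shifts, hence on $\hk$. Its
essential image is $\dmp$. Since $m\circ\iota\cong M$, the assertion about
$\iota$ follows from part 1.

3. In characteristic $0$ we have $\dmp=\dms$ by \cite[Theorem 3.1.1]{bon}. For
$k$ perfect of characteristic $p$, the category $\dmge[1/p]$ is the idempotent
completion of the subcategory generated by smooth projective varieties, by
\cite[Theorem 2.2.1]{bonp}.
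\end{proof}

\begin{rema}
1. Let $S=\spe k$. By Propositions \ref{pQ}(1) and \ref{key}(1), we can also
say that $\dmp$ is obtained from $K^b(\ca)$ by inverting the chain maps that
become homotopy equivalences of complexes of Chow motives.

2. The theorem simplifies the construction of realizations in
\cite[\S7.1]{bon}. Let $F$ be an additive functor from $\ca$ to complexes over
an abelian category, such that all $F(\id_X\otimes e)$ are zero on cohomology.
Then taking total complexes gives an exact functor from $\dmp$ to the derived
category. It is not necessary to define $F$ on higher correspondences.
\end{rema}

\subsection{Untwisting}

\begin{coro}\label{untw}
1. A twisted complex whose terms lie in degrees $[a,b]$ is isomorphic in $\hk$
to an ordinary complex over $\ca$ whose terms lie in degrees $[a,b]$.

2. Let $U$ be a smooth variety of dimension $N$ over a field of characteristic
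$0$. Then $M(U)$ is the motive of a complex $P^0\to\dots\to P^N$ of smooth
projective varieties and finite correspondences.
\end{coro}
\begin{proof}
1. We may assume $a<b$. By the theorem, our twisted complex is isomorphic to
some $A\in K^b(\ca)$. Applying $t_0$, we see that over $H^0J$ the complex $A$ is
homotopy equivalent to a complex in degrees $[a,b]$.

Suppose that the top degree of $A$ is $c>b$. Then $d:A^{c-1}\to A^c$ has a
section in $H^0J$. Lift it to a finite correspondence $s$, so that $ds=\id$ in
$\cq$. Let $A^{<c}$ be the stupid truncation. The triangle
$A\to A^{<c}\to A^c[1-c]$ is split in $\cq$, up to sign, by the chain map
$s:A^c[1-c]\to A^{<c}$. Therefore $A\cong\co(s)$. This is an ordinary complex,
obtained from $A$ by moving the term $A^c$ to degree $c-2$. Repeating this, we
make the top degree at most $b$.

Dually, if the bottom degree is $c<a$, we can move $A^c$ to degree $c+2$. Since
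$c+2\le a+1\le b$, the upper bound is preserved.

2. By \cite[Theorem 6.2.1(1)]{bon}, $M(U)$ comes from a twisted complex in
degrees $[0,N]$.
\end{proof}

\section{Two more presentations}

In \S\ref{suniv} we remove the relation $\gamma$ by passing to non-effective
motives. In \S\ref{srat} we remove correspondences by passing to rational
coefficients.

\subsection{Inverting the Lefschetz object}\label{suniv}

Let $\cc$ be the idempotent completion of the stable symmetric monoidal
$\infty$-category of bounded complexes over $\ca$. Let $\cm^{eff}$ be the thick
subcategory generated by $\dmp$ in the $\infty$-category underlying $\dme$.
Write $\p^1=\pt\oplus\lef$ in $\cc$, where $\lef$ is the kernel of
$\p^1\to\pt$. Then $M(\lef)=\z(1)[2]$.

We denote by $[\lef^{-1}]$ the universal way of making $\lef$
tensor-invertible among idempotent complete stable symmetric monoidal
$\infty$-categories (\cite[\S2.1]{rob}). Permutations act trivially on the
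tensor powers of $\lef$ in the homotopy category of $\cm^{eff}$, because they
do so in Chow motives over $k$. Hence $\cm=\cm^{eff}[\lef^{-1}]$ is the colimit
of copies of $\cm^{eff}$ along $-\otimes\lef$ (\cite[\S2.2]{rob}). In
particular, over a field of characteristic $0$ its homotopy category is
Voevodsky's $\dmgm$. This colimit description does not apply to
$\cc[\lef^{-1}]$.

\begin{lem}\label{comm}
Let $\Phi$ be an additive functor from $\ca$ to an idempotent complete additive
category. If the endomorphism ring of $\Phi(\lef)$ is commutative, then
$\Phi(e)=0$.
\end{lem}
\begin{proof}
The maps $\tau(x)=1-x$ and $f(x)=x(1-x)$ of $\p^1$ induce endomorphisms of
$\lef$, and $f\tau=f$. Hence $\Phi(\tau f)=\Phi(f)$ on $\Phi(\lef)$. The
correspondence $e$ factors through $\lef$, and we have $fe=[0]-[\infty]$ and
$\tau fe=[1]-[\infty]$. So $\Phi([0])=\Phi([1])$. Composing with
$x\mapsto x/(1-x)$ gives $\Phi([0])=\Phi([\infty])$.
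\end{proof}

\begin{theo}\label{univ}
The functor $M$ induces an equivalence $\cc[\lef^{-1}]\to\cm$.

In particular, let $S$ be the spectrum of a field of characteristic $0$. Then
exact symmetric monoidal functors from $\dmgm$ to an idempotent complete stable
symmetric monoidal $\infty$-category are the same as such functors from $\cc$
that send $\lef$ to an invertible object.
\end{theo}
\begin{proof}
An exact functor of stable $\infty$-categories is an equivalence if it is so on
homotopy categories. By Theorem \ref{main}(1), $\cm^{eff}$ is therefore the
idempotent completion of the quotient of $\cc$ by the thick tensor ideal
generated by $\co(\gamma)$. So exact symmetric monoidal functors from
$\cm^{eff}$ are the same as those from $\cc$ that invert $\gamma$
(\cite[Theorem I.3.6]{ns}).

Let $\Phi$ be an exact symmetric monoidal functor from $\cc$ with $\Phi(\lef)$
invertible. In the homotopy category, the endomorphism ring of $\Phi(\lef)$ is
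that of the unit, so it is commutative. By Lemma \ref{comm}, $\Phi(e)=0$. Since
$\gamma-\id$ factors through $\id_{\p^1}\otimes e$, we get $\Phi(\gamma)=\id$.
Thus $\cc[\lef^{-1}]$ and $\cm^{eff}[\lef^{-1}]$ have the same universal
property.
\end{proof}

\subsection{Rational motives without correspondences}\label{srat}

Here $S=\spe k$ with $k$ perfect. Let $\q[SmPr]$ be the additive category of
smooth projective $k$-schemes in which sums are disjoint unions, and the
morphisms from a connected scheme are $\q$-linear combinations of morphisms of
schemes. Note that $\gamma$ and $\kappa$ are defined in this category. A
complex $A$ over it is {\it exact on points} if the complex of vector spaces
$\q[A^i(k')]$ is exact for every algebraically closed field $k'\supset k$.

\begin{theo}\label{rat}
The category of effective geometric motives over $k$ with rational
coefficients is the idempotent completion of the quotient of $K^b(\q[SmPr])$
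by the thick subcategory generated by all $X\otimes\co(\gamma)$ and all
complexes that are exact on points.
\end{theo}

We need a bounded substitute for hypercoverings. Form the analogous additive
category of all reduced projective $k$-schemes. For each action of a finite
group $\Gamma$ on such a scheme $Z$, adjoin the image $Z^\Gamma$ of the
averaging projector. Call the resulting category $\cb$. Let $\cp\subset\cb$
consist of the objects $Z^\Gamma$ with $Z$ smooth.

For a presheaf $F$ on $\cb$ and an algebraically closed $k'$, the stalk of $F$
is the filtered colimit of $F(Z)$ over all $k$-morphisms $\spe k'\to Z$. The
stalk of the presheaf represented by $Z$ is $\q[Z(k')]$. By considering
geometric generic points, we see that all stalks of $F$ vanish if and only if
each section over each $Z$ is killed by a surjection $Z_1\to Z$ of projective
schemes. We call a complex of presheaves {\it negligible} if its stalks are
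exact. A {\it refinement} of $B\in K^b(\cb)$ is a morphism $A\to B$ with
negligible cone and with $A\in K^b(\cp)$.

\begin{lem}\label{refine}
Let $B\in K^b(\cb)$, let $N$ be negligible, and let $\varphi:B\to N$ be a
morphism in the derived category of presheaves. Then $\varphi$ is killed by a
refinement of $B$.
\end{lem}
\begin{proof}
Call $B$ good if the lemma holds for it. We make two observations.

(a) If $B_1\to B_2$ has negligible cone and $B_2$ is good, then $B_1$ is good.
Indeed, given $\varphi:B_1\to N$, form a triangle $B_1\to B_2\oplus N\to N'$.
Then $N'$ is negligible. If a refinement $s:A\to B_2$ kills $B_2\to N'$, then
$(s,0)$ lifts to a refinement of $B_1$ that kills $\varphi$.

(b) Let $B'\to B\to B''$ be a triangle with $B''$ good. If $\varphi|_{B'}$ is
killed by a refinement $A'\to B'$, then $\varphi$ is killed by a refinement of
$B$. Indeed, $\varphi$ factors through $B_1=\co(A'\to B)$, which is good by
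(a). Choose a refinement $A_1\to B_1$ that kills $B_1\to N$. The fibre of
$A_1\to B_1\to A'[1]$ then gives the required refinement of $B$.

By (b), good objects form a triangulated subcategory. The map
$Z^\Gamma\to Z/\Gamma$ has negligible cone. So by (a) it is enough to show that
every reduced projective scheme $Z$ is good. We use induction on $\dim Z$.

The class $\varphi\in H^0N(Z)$ is killed by a surjection $Z_1\to Z$. We use de
Jong's Galois alterations (\cite[Theorem 5.13 and Corollary 5.15]{dej}), for
each component of $Z$. They give a smooth projective $Z'$ with an action of a
finite group $\Gamma$, and an invariant alteration $Z'\to Z$ that factors
through $Z_1$, such that $\Gamma$ is transitive on the geometric fibres outside
a nowhere dense closed $W\subset Z$. Let $W'$ be the reduced preimage of $W$.
The map
$$B=(W'^{\,\Gamma}\to Z'^{\,\Gamma}\oplus W)\longrightarrow Z$$
has negligible cone, as one sees on $k'$-points. On the subcomplex
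$Z'^{\,\Gamma}\in\cp$ of $B$ the map $\varphi$ vanishes. The quotient
$(W'^{\,\Gamma}\to W)$ is good by induction. So (b) gives a refinement of $B$,
and hence of $Z$, that kills $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}]
We may replace $\q[SmPr]$ by $\cp$. This does not change the idempotent
completion of the quotient, since for $A\in K^b(\cp)$ the sum $A\oplus A[1]$
comes from $K^b(\q[SmPr])$.

Let $A$ be exact on points, that is, negligible. Then $A$ is exact as a complex
of $h$-sheaves on $k$-schemes. Indeed, a cocycle over an integral scheme $X$
involves finitely many morphisms $X\to A^i$. It therefore comes from a cocycle
over the closure of the image of $X$ in a power of $A^i$, and this cocycle
becomes a coboundary on a projective cover. Rational motives over $k$ embed in
rational $h$-motives (\cite[Theorems 16.1.2 and 16.1.4]{cd}), and effective
motives embed in all motives (\cite{voec}). Hence $M(A)=0$, and $M$ is defined
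on the quotient.

Smooth projective varieties generate the target up to direct summands. So it
remains to prove that $M$ is bijective on the morphisms of the quotient from
$A\in K^b(\cp)$ to a smooth projective $Y$.

We first prove the following claim. {\it Let $g:A^i\to Y$ be a finite
correspondence with rational coefficients such that $gd:A^{i-1}\to Y$ is a
morphism of $\cp$. Then there are a refinement $s:A'\to A$ and a
correspondence $g':A'^{\,i+1}\to Y$ such that $gs^i-g'd$ is a morphism of
$\cp$.}

Write $A^i=X^\Gamma$. Take a smooth projective alteration $X'\to X$ whose
function fields contain normal closures of those of the components of $g$. Let
$\pi:X'\to A^i$ be the induced map. The components of $g\pi$ are finite and
birational over components of $X'$, so they are graphs. Thus $g\pi$ is a
morphism of $\cp$. The presheaf $N=\cok(X'\oplus A^{i-1}\to A^i)$ is
negligible. By Lemma \ref{refine}, some refinement $s$ kills $A\to N[-i]$. As
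the terms of $A'$ are projective presheaves, this means that
$s^i=\pi a+db+cd$ for morphisms $a,b,c$ of $\cp$. Then
$gs^i-gcd=(g\pi)a+(gd)b$, which proves the claim.

Formula (\ref{ihom}) remains valid with rational coefficients and after adding
direct summands. So, after replacing $A$ by $A\otimes\kappa^{\otimes n}$, any
morphism $M(A)\to M(Y)$ is given by a correspondence $g:A^0\to Y$ with $gd=0$.
The claim for $i=0$ makes $gs$ homotopic to a chain map over $\cp$. Here we use
that $\cp$ embeds faithfully in correspondences. This proves surjectivity.

For injectivity it is enough to consider a chain map $f:A\to Y$ over $\cp$ with
$M(f)=0$. After the same replacement, $f=gd$ for a correspondence
$g:A^1\to Y$. The claim for $i=1$ gives $fs^0=(gs^1-g'd)d$. So $fs$ is
null-homotopic over $\cp$.
\end{proof}

\section{The properties of $E$: proof of Proposition \ref{key}}\label{sproof}

We compare finite correspondences with cycles that are only required to be
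equidimensional over the cube. In \S\ref{smov} we do this for cycles that
extend to a compactification. In \S\S\ref{stor}--\ref{sclo} we show that the
requirement of extendability is harmless. Descent and homotopy invariance then
follow from localization sequences. Throughout the section, $E$ is applied to
presheaves on $\ca(\spe k)$.

\subsection{A moving lemma with homotopies over $\p^1$}\label{smov}

Let $U$ be a smooth quasi-projective $k$-scheme of pure dimension $r$. Let
$f:V\to U$ be smooth and projective, with $V$ of pure dimension $q$. Choose a
reduced projective scheme $\bar V\subset\p^l$ containing $V$ as a dense open
subscheme. We define four presheaves:

\begin{itemize}
\item $z=z_r(V)$;
\item $z'\subset z$ is the image of $z_r(\bar V)$;
\item $F(T)\subset z(T)$ consists of the cycles whose support is finite over
$T\times U$;
\item $F'=F\cap z'$.
\end{itemize}

For $Z\in z_r(\bar V)(T)$, let $\bad(Z)\subset T\times V$ be the closed set of
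points of $|Z|\cap(T\times V)$ that are not isolated in their fibre over
$T\times U$. Since $f$ is proper, $Z$ restricts to an element of $F'(T)$ if and
only if $\bad(Z)$ is empty.

\begin{lem}\label{move}
Let $Z\in z_r(\bar V)(T_n)$, and suppose that $\bad(Z)\ne\emptyset$. Then there
is $\Psi\in z_r(\bar V)(T_n\times\p^1)$ with the following properties.

1. $\Psi|_0=Z$, and $\bad(\Psi|_\infty)$ is a proper subset of $\bad(Z)$.

2. If $D$ is a facet with $\bad(Z|_D)=\emptyset$, then
$\bad(\Psi|_{D\times\p^1})=\emptyset$.
\end{lem}
\begin{proof}
Fix a closed point $b\in\bad(Z)$. Until the cycles are defined, we work with
$\bar k$-points.

{\it Choice of equations.} Consider the two families of subsets of
$\bar V\times\bar V$ given by
$$\{v'\}\times\bar V\quad(v'\in\bar V),\qquad
|Z|_x\times f^{-1}(u)\quad(x\in T_n,\ u\in U).$$
Each member $B$ of these families has dimension at most $q$. Let $\delta$ bound
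the dimensions of the two parameter spaces, and take $N>\delta+1$. Let
$\sigma,\tau$ be $q$-tuples of forms of bidegree $(N,N)$ on $\p^l\times\p^l$,
where $\sigma$ vanishes on the diagonal $\Delta$. We claim that all
$(\sigma,\tau)$ in some non-empty open set satisfy the following conditions.

\begin{enumerate}
\item[(i)] For every $B$, the tuple $\sigma$ has finitely many zeros on
$B\setminus\Delta$.
\item[(ii)] For every $B$ and every $t\in\p^1\setminus\{0\}$, the tuple
$t_0\sigma+t_1\tau$ has finitely many zeros on $B$.
\item[(iii)] Let $R\subset V$ be the closed set of points $v$ such that
$\sigma$ does not generate the ideal of the diagonal of $V\times V$ at
$(v,v)$. Then $R$ contains no geometric point over the image of $b$.
\end{enumerate}

The ideal of $\Delta$ is generated by forms of bidegree $(1,1)$, and $V$ is
smooth of dimension $q$. This gives (iii). Forms of bidegree $(N-1,N-1)$ take
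independent values at any $N$ distinct points. So the components of $\tau$ take
independent values at any $N$ distinct points, and those of $\sigma$ do so at
any $N$ distinct points outside $\Delta$.

For (i), consider the set of tuples consisting of $\sigma$, a parameter of some
$B$, and $N$ distinct zeros of $\sigma$ on $B\setminus\Delta$. The points vary
in dimension at most $Nq$, and they impose $Nq$ independent linear conditions
on $\sigma$. So the fibre of this set over a general $\sigma$ has dimension at
most $\delta$. If (i) failed, the zeros on some $B\setminus\Delta$ would contain
a curve, and the fibre would have dimension at least $N$. This proves (i). The
same count, with the additional parameter $t$ and with the conditions imposed
on $\tau$, proves (ii).

Assume for now that $k$ is infinite, and choose $(\sigma,\tau)$ over $k$.

{\it The homotopy.} Let $Z_1\in z_r(\bar V)(T)$ be either $Z$ or its restriction
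to a facet $T$. Intersect the cycle $Z_1\times\p^1\times\bar V$ with the $q$
Cartier divisors $t_0\sigma_i+t_1\tau_i=0$. By (i) and (ii) for the first
family, the common zero set is finite over $|Z_1|\times\p^1$. So the
intersection is proper, and its fibres over $T\times\p^1$ have dimension at
most $r$. Pushing it forward along the projection that forgets the first copy
of $\bar V$, we obtain
$$\Phi(Z_1)\in z_r(\bar V)(T\times\p^1).$$
This construction commutes with restriction to facets and to $t=0,\infty$.
Indeed, intersections with Cartier divisors commute with each other and with
proper push-forward (\cite[\S\S2.3--2.4]{ful}). The supports have dimension at
most the expected one, so these are identities of cycles. Put
$$Z_1^{res}=\Phi(Z_1)|_0-Z_1,\qquad
\Psi(Z_1)=\Phi(Z_1)-Z_1^{res}\times\p^1.$$
Then $\Psi(Z_1)|_0=Z_1$, and $\Psi(Z)|_{D\times\p^1}=\Psi(Z|_D)$.

{\it The bad locus.} Let $\Sigma\subset T\times V$ consist of the pairs $(x,v)$
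such that $\sigma(v',v)=0$ for some $v'\in|Z_1|_x$ with $v'\ne v$. By (i) for
the second family, $\Sigma$ has finite fibres over $T\times U$. By (ii), the
support of $\Phi(Z_1)$ has finite fibres over the points of
$T\times\p^1\times U$ with $t\ne0$. Over $t=0$, its part in $T\times V$ lies in
$|Z_1|\cup\Sigma$. Hence
$$\bad(\Phi(Z_1))\subset\bad(Z_1)\times\{0\}.$$
For $v\in V\setminus R$, the tuple $\sigma$ cuts out exactly the diagonal near
$(v,v)$. There the intersection cycle for $t=0$ is the diagonal copy of $Z_1$,
which cancels in $Z_1^{res}$. So the part of $|Z_1^{res}|$ in $T\times V$ lies in
$\Sigma\cup(|Z_1|\cap(T\times R))$. Hence
$$\bad(Z_1^{res})\subset\bad(Z_1)\cap(T\times R).$$
These two inclusions and (iii) show that $\Psi=\Psi(Z)$ satisfies assertion 2,
and that $\bad(\Psi|_\infty)\subset\bad(Z)\setminus\{b\}$.

If $k$ is finite, our open set has points over all sufficiently large finite
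extensions of $k$. Carry out the construction over two extensions of coprime
degrees $n_1,n_2$, and push the results forward to $k$. We obtain cycles
$\Psi_1,\Psi_2$ with the same bounds on the bad loci and with
$\Psi_i|_0=n_iZ$. An integral linear combination of them is the required
$\Psi$.
\end{proof}

\begin{coro}\label{cmove}
The map $EF'(\pt)\to Ez'(\pt)$ is a quasi-isomorphism.
\end{coro}
\begin{proof}
Let $g\in\Omega^n(z'/F')(\pt)$. It is represented by some
$Z\in z_r(\bar V)(T_n)$ whose restrictions to the facets have empty bad locus.
If $\bad(Z)$ is empty, then $g=0$. Otherwise the cycle $\Psi$ of Lemma
\ref{move} defines an element of $\Omega^n(z'/F')(\p^1)$. By Lemma
\ref{cubes}(3), the class $[g]$ is also represented by $\Psi|_\infty$, whose bad
locus is smaller. Noetherian induction gives $[g]=0$. By Lemma
\ref{cubes}(1,2), the complex $E(z'/F')(\pt)$ is acyclic.
\end{proof}

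\begin{proof}[Proof of Proposition \ref{key}(1)]
We may assume that $Y$ is connected. Take $U=X$ and $V=\bar V=X\times Y$. Then
$F'(T)=\ca(X\times T,Y)$ and $z'=z_r(V)$. Corollary \ref{cmove} and Lemma
\ref{lE}(3) identify $\ca(X,Y)/\!\sim$ with the cokernel of
$e^*:z_r(V)(\p^1)\to z_r(V)(\pt)$. This cokernel is $CH_r(V)$ by
\cite[Proposition 1.6]{ful}.
\end{proof}

\subsection{Toric modifications of the cube}\label{stor}

We regard $T_n$ as a toric variety with torus $G=\mathbb G_m^n$. A {\it toric
modification} is a composition $\pi:T'\to T_n$ of blow-ups of orbit closures of
codimension at least $2$. The variety $T'$ is smooth and projective.

\begin{lem}\label{toric}
Let $N$ be a presheaf and $g\in\Omega^nN(\pt)$. If $\pi^*g=0$ in $N(T')$ for a
toric modification $\pi$, then $[g]=0$.
\end{lem}
\begin{proof}
For closed subsets $B,B_1$ of a projective scheme, put
$L(B,B_1)=z_0(B)/z_0(B\cap B_1)$. An integral cycle that lies in a union of two
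closed sets lies in one of them. So we have exact sequences of presheaves
\begin{equation}\label{mv}
0\to z_0(B_1\cap B_2)\to z_0(B_1)\oplus z_0(B_2)\to z_0(B_1\cup B_2)\to0.
\end{equation}
Let $T$ be a smooth projective toric variety, and put
$\partial T=T\setminus G$. Orbit closures in $T$ are smooth. By (\ref{mv}) and
induction on the number of orbits, $L(T,\partial T)$ belongs to $K^b(\ca)$ up to
quasi-isomorphism. For $T_n$ the natural map
$\Lambda^{\otimes n}\to L(T_n,\partial T_n)$ is a quasi-isomorphism. Indeed, the
sections of $\Lambda^{\otimes n}$ form a direct sum indexed by integral cycles,
and each summand is the augmented chain complex of the simplex on the set of
facets containing that cycle.

Let $\beta:\tilde T\to T$ be the blow-up of an orbit closure
$Z\subset\partial T$, with exceptional divisor $\tilde Z$. For a union $B$ of
orbit closures in $T$, let
$$\Gamma(B)=\co\bigl(L(\beta^{-1}B,\tilde Z)\to L(B,Z)\bigr).$$
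We claim that $\Gamma(B)\in\ck$. By (\ref{mv}) and the same induction, we may
assume that $B$ is a single orbit closure. If $B\subset Z$, then $\Gamma(B)=0$.
Otherwise, let $\tilde B$ be the strict transform of $B$. It is the blow-up of
$B$ in the smooth centre $B\cap Z$, and
$L(\beta^{-1}B,\tilde Z)=L(\tilde B,\tilde Z)$. So $\Gamma(B)$ is isomorphic to
the complex
$$\tilde B\cap\tilde Z\longrightarrow\tilde B\sqcup(B\cap Z)\longrightarrow B.$$
By the blow-up formula (\cite[\S9]{man}, \cite[Proposition 6.7]{ful}), this
complex is contractible in Chow motives. It belongs to $\ck$ by Propositions
\ref{key}(1) and \ref{pQ}(1). This proves the claim.

Taking $B=T$ and $B=\partial T$, we see that
$L(\tilde T,\partial\tilde T)\to L(T,\partial T)$ is invertible in $\cq$. Hence
so is $L(T',\partial T')\to L(T_n,\partial T_n)$, and this map induces an
isomorphism on $H^0EN$. The class $[g]$ comes from the map
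$L(T_n,\partial T_n)\to N$ defined by $g$. By assumption, this map vanishes on
$L(T',\partial T')$.
\end{proof}

\begin{lem}\label{flat}
Let $\bar V$ be projective, and let $W\subset T_n\times\bar V$ be closed of
dimension at most $w$. There is a toric modification $T'\to T_n$ such that the
closure of
$$\{(s,\lambda,v)\in G\times T_n\times\bar V:\ (s\lambda,v)\in W\}$$
in $T'\times T_n\times\bar V$ has fibres of dimension at most $w$ over $T'$.
\end{lem}
\begin{proof}
The translates $s^{-1}W$ define a morphism from $G$ to the Hilbert scheme of
$T_n\times\bar V$ for the Hilbert polynomial of $W$. Using a $G$-linearized
ample line bundle, embed this Hilbert scheme equivariantly, as a closed
subscheme, in the projective space of a representation of $G$. In a basis of
weight vectors, the coordinates of our orbit map are constant multiples of
characters.

The indeterminacy of such a monomial map on a smooth toric variety can be
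removed by successive blow-ups of orbit closures of codimension $2$
(\cite[\S2]{dcp}; see also \cite{gow}). So the orbit map extends to a toric
modification $T'$. We obtain a flat family of closed subschemes over $T'$, all
with the Hilbert polynomial of $W$. This family contains the closure in
question.
\end{proof}

\subsection{Extending cycles to a compactification}\label{sclo}

Now let $V$ be any open subscheme of a projective scheme $\bar V$, and let
$r\ge0$. For $j\ge0$ put $z_j=z_{r+j}(V\times\af^j)$. Let $z'_j\subset z_j$ be
the image of $z_{r+j}(\bar V\times(\p^1)^j)$. A cycle in $z_j(T)$ belongs to
$z'_j(T)$ if and only if the closure of its support has fibres of dimension at
most $r+j$ over $T$.

In the situation of \S\ref{smov}, we also have the presheaves
$F_j\subset z_j$ and $F'_j=F_j\cap z'_j$ attached to
$V\times\af^j\to U\times\af^j$. Flat pull-back makes each of the four sequences
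an inductive system in $j$. For $j=0$ we omit the index.

\begin{pr}\label{closure}
The map $z/z'\to z_n/z'_n$ induces zero on $H^{-n}E(-)(\pt)$. In the situation
of \S\ref{smov}, so does the map $F/F'\to F_n/F'_n$.
\end{pr}
\begin{proof}
Let $g\in z(T_n)$ be a cycle whose restrictions to the facets lie in $z'$. By
Lemma \ref{cubes}(1,2), it is enough to prove that $[g\times\af^n]=0$ for the
presheaf $z_n/z'_n$. We show that this class is killed by $c^n$ for both $c=2$
and $c=3$.

{\it A family of translations.} On $\p^1_s\times\af^1_u\times\p^1_y$ put
$$\alpha=s_0y_1,\quad\beta=s_1y_0,\qquad
a=(\alpha-\beta)^c,\quad b=(\alpha-\beta)^c-u\alpha\beta^{c-1}.$$
In both $a$ and $b$, the coefficients of $y_1^c$ and $y_0^c$ are $s_0^c$ and
$(-s_1)^c$. Also $a=b$ for $s=0$ and for $s=\infty$. So Lemma \ref{pencil} gives
a finite correspondence
$$\theta=h(a,b):\p^1_t\times\p^1_s\times\af^1_u\to\p^1_y$$
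with the following properties.

\begin{enumerate}
\item[(i)] At $t=0$ it is $c$ times the projection $y=s$.
\item[(ii)] At $s=0$, resp.\ $s=\infty$, it is $c$ times the constant map $0$,
resp.\ $\infty$.
\item[(iii)] At $t=\infty$ and for $s\in\mathbb G_m$, its support is given by
$y=s\lambda$ and $u=\rho(\lambda)$, where $\lambda\in\mathbb G_m$ and
$\rho(\lambda)=(\lambda-1)^c/\lambda$.
\item[(iv)] The closure of $|\theta|$ in $(\p^1)^4$ has fibres of dimension at
most $1$ over $\p^1_t\times\p^1_s$.
\end{enumerate}

For (iv), note that the part of such a fibre with $u\ne\infty$ is finite over
$\af^1_u$, and the remaining part lies in $\p^1_y$.

Let $\Theta_n:\p^1_t\times T_n\times\af^n\to T_n$ be the product of $n$ copies
of $\theta$, with the same $t$ in every factor. Put
$$\Psi=\Theta_n^*g\in z_r(V)(\p^1\times T_n\times\af^n)\subset z_n(\p^1\times T_n).$$

{\it The facets.} Let $D$ be a facet. By (ii), the restriction of $\Psi$ to
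$\p^1\times D$ is $c\,\Theta_{n-1}^*(g|_D)\times\af^1$. By (\ref{supp}), the
closure of the support of $\Theta_{n-1}^*(g|_D)$ lies in the image of the fibre
product over $D$ of the closures of $|\Theta_{n-1}|$ and of the support of
$g|_D$. Since $g|_D\in z'(D)$, property (iv) shows that this closure has fibres
of dimension at most $n-1+r$ over $\p^1\times D$. So the restrictions of $\Psi$
to the facets lie in $z'_n$. Thus $\Psi$ defines an element of
$\Omega^n(z_n/z'_n)(\p^1)$. By (i) and Lemma \ref{cubes}(3),
$$c^n[g\times\af^n]=[\Psi|_\infty].$$

{\it The end $t=\infty$.} Let $W$ be the closure of $|g|$ in $T_n\times\bar V$.
Its dimension is at most $n+r$. Choose $\pi:T'\to T_n$ by Lemma \ref{flat}, and
let $\mathcal W\subset T'\times T_n\times\bar V$ be the closure considered
there. Apply $\rho:\p^1\to\p^1$ to each coordinate of the middle factor. The
image of $\mathcal W$ is a closed subset of $T'\times(\p^1)^n\times\bar V$ with
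fibres of dimension at most $n+r$ over $T'$.

By (iii) and (\ref{supp}), this subset contains the part of the support of
$\pi^*(\Psi|_\infty)$ that lies over $G$. Every component of that support
dominates $T'$, so the subset contains all of it. Hence
$\pi^*(\Psi|_\infty)\in z'_n(T')$. Lemma \ref{toric}, applied to
$N=z_n/z'_n$, gives $[\Psi|_\infty]=0$.

Finally, if $g\in F(T_n)$, then $\Psi\in F_n(\p^1\times T_n)$ because
$\Theta_n$ is a finite correspondence. As $F'_n=F_n\cap z'_n$, the whole
argument then takes place in $F_n/F'_n$.
\end{proof}

\subsection{Conclusion of the proof}

For an inductive system of presheaves $N_\bullet$ put
$\ce(N_\bullet)=\varinjlim_jEN_j(\pt)$. We write $B_r(V)=\ce(z_\bullet)$. This
complex does not depend on $\bar V$, and it has proper push-forwards and
\'etale pull-backs. Proposition \ref{closure}, applied to each $V\times\af^j$,
shows that
\begin{equation}\label{stable}
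\ce(z'_\bullet)\to B_r(V)\quad\text{and}\quad\ce(F'_\bullet)\to\ce(F_\bullet)
\end{equation}
are quasi-isomorphisms.

\begin{lem}\label{local}
1. For a closed subscheme $W$ of a quasi-projective $V$, the total complex of
$B_r(W)\to B_r(V)\to B_r(V\setminus W)$ is acyclic.

2. In the situation of \S\ref{smov}, the inclusion
$\ce(F_\bullet)\to B_r(V)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
1. Put $\partial=\bar V\setminus V$. Use $W\cup\partial$ as the projective
scheme containing $W$, and use $\bar V$ for both $V$ and $V\setminus W$. The
three presheaves $z'$ then form the exact sequence
$$0\to\frac{z_r(W\cup\partial)}{z_r(\partial)}\to
\frac{z_r(\bar V)}{z_r(\partial)}\to
\frac{z_r(\bar V)}{z_r(W\cup\partial)}\to0.$$
The same holds for each $z'_j$. Now use (\ref{stable}).

2. By Corollary \ref{cmove}, the map $\ce(F'_\bullet)\to\ce(z'_\bullet)$ is a
quasi-isomorphism. Use (\ref{stable}) again.
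\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(2)]
We may assume that $Y$ has pure relative dimension over $S$. Let $U$ be smooth
and quasi-projective over $S$, of pure dimension $r$ over $k$. Put
$V=U\times_SY$. Then $F_j(T)=L(Y)(U\times\af^j\times T)$. So Lemma
\ref{local}(2) gives a quasi-isomorphism
$$K_Y^{st}(U):=\varinjlim_jK_Y(U\times\af^j)\longrightarrow B_r(U\times_SY),$$
which is natural for \'etale maps of $U$. Restriction to the zero sections
makes $K_Y$ a retract of $K_Y^{st}$, as a complex of presheaves.

In an elementary Nisnevich square, the two open embeddings have isomorphic
reduced complements. By Lemma \ref{local}(1), $B_r$ takes such a square to a
homotopy cartesian one. Hence so do $K_Y^{st}$ and its retract $K_Y$.

Next, the map $B_{r+1}(V\times\{1\})\to B_{r+1}(V\times\p^1)$ is split injective,
a retraction being the push-forward to $V$. By Lemma \ref{local}(1), the
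restriction from $V\times\p^1$ to $V\times(\p^1\setminus\{1\})$ is therefore
surjective on the cohomology of $B_{r+1}$. Passing to $K_Y^{st}$ and then to its
retract, we find that
$$H^iK_Y(U\times\p^1)\to H^iK_Y(U\times(\p^1\setminus\{1\}))$$
is surjective. On the source the restrictions to $0$ and $\infty$ agree, by
Lemma \ref{lE}(1). So they agree on the target as well. After a change of
coordinate, this says that the restrictions to $0$ and $1$ agree on
$H^iK_Y(U\times\af^1)$, for every smooth quasi-projective $U$. Applying this to
$U\times\af^1$ and the multiplication $\af^1\times\af^1\to\af^1$ gives homotopy
invariance (\cite[Lemma 2.19]{mvw}).
\end{proof}

\section{Concluding remarks}

We explain why the presentations cannot be shortened, and what is left open.

\subsection{Sharpness}

In the effective case some relation is necessary, since $e$ is non-zero in
$K^b(\ca)$ and zero in $\dme$.

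Finite correspondences cannot be omitted from Theorem \ref{univ}, even
rationally over $\mathbb C$. To see this, send a connected smooth projective
$X$ to $H_*(X\times Alb^1_X,\q)$, where $Alb^1_X$ is the Albanese torsor. This
is a symmetric monoidal functor from $\q[SmPr]$ to graded vector spaces, and it
sends $\lef$ to a line. Its values on an abelian surface and on the blow-up of
a point of that surface have dimensions $16\cdot16$ and $17\cdot16$. If the
functor factored through motives, these dimensions would differ by $1$.

\subsection{What is not proved}\label{limits}

Over a perfect field of characteristic $p$, Theorem \ref{main} describes $\dmp$
integrally, but we have not proved that $\dmp=\dms$. This equality holds if
every finitely generated extension of $k$ has a smooth projective model. Indeed,
by Gysin triangles the motives of two birational smooth varieties differ by
Tate twists of motives of smaller dimension, and one concludes by induction.
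For recent announcements on resolution of singularities in positive
characteristic see \cite{ps}; we have not used them. Whenever such models
exist, (\ref{ipres}) describes all of $\dms$ and Theorem \ref{univ} describes
all of $\dmgm$, with integral coefficients.

We also do not treat bases of mixed characteristic. Our argument needs a ground
field, both for the diagonal in Lemma \ref{move} and for the Hilbert scheme in
Lemma \ref{flat}.

\end{document}
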